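# The Marín–Pereira–Pirio rank formula by contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marín, Pereira and Pirio proved that adjoining to a planar $k$-web the orbits of a transverse infinitesimal automorphism $X$ raises its rank by exactly $k-1$. We give a short proof from the definitions. Contraction with $X$ identifies the abelian relations of the enlarged web with the functional equations $f_1+\dots+f_k=0$ of the original web, and $k-1$ counts the constants of integration.

## 1. The theorem

Except in §5, all objects are holomorphic germs at $0\in\mathbb C^2$. A regular foliation $\mathcal F$ consists of the level curves of a function $u$ with $du(0)\ne0$. Put

$$
\mathcal O(\mathcal F)=\{f : df\wedge du=0\},\qquad
Z(\mathcal F)=\{\eta\in\Omega^1 : d\eta=0,\ \eta\wedge du=0\}.
$$

These are the ring of first integrals of $\mathcal F$ and the space of closed 1-forms vanishing on its leaves.

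A *$k$-web* $\mathcal W=\mathcal F_1\boxtimes\dots\boxtimes\mathcal F_k$ is a collection of $k$ pairwise transverse regular foliations, defined by functions $u_1,\dots,u_k$. Its space of *abelian relations* is

$$
\mathcal A(\mathcal W)=\Big\{(\eta_1,\dots,\eta_k) : \eta_i\in Z(\mathcal F_i),\ \sum\eta_i=0\Big\},
$$

and its *rank* is $\operatorname{rk}\mathcal W=\dim\mathcal A(\mathcal W)$. The web has *maximal rank* if its rank equals Bol's bound $(k-1)(k-2)/2$.

A vector field $X$ is a *transverse infinitesimal automorphism* of $\mathcal W$ if, for 1-forms $\omega_i$ defining the $\mathcal F_i$,

$$
L_X\omega_i\wedge\omega_i=0\quad\text{and}\quad \omega_i(X)(0)\neq0\qquad(i=1,\dots,k). \tag{1}
$$

These conditions are unchanged when $\omega_i$ is multiplied by a nonvanishing function. The orbits of $X$ form a regular foliation $\mathcal F_X$, and $\mathcal W\boxtimes\mathcal F_X$ is a $(k+1)$-web. The space $Z(\mathcal F_X)$ consists of the closed 1-forms $\eta$ with $\eta(X)=0$.

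**Theorem** (Marín–Pereira–Pirio [MPP, Theorem 1]). *If $X$ is a transverse infinitesimal automorphism of the $k$-web $\mathcal W$, then*

$$
\operatorname{rk}(\mathcal W\boxtimes\mathcal F_X)=\operatorname{rk}(\mathcal W)+(k-1).
$$

*In particular, $\mathcal W$ has maximal rank if and only if $\mathcal W\boxtimes\mathcal F_X$ has maximal rank.*

This is the main result of [MPP], where it is used to construct exceptional $k$-webs for every $k\ge5$.

## 2. Previous proofs, and what is new

The only proofs I know are the original one [MPP, §3] and the one in the book of Pereira and Pirio [PP1, Theorem 6.2.2], which follows the same plan. The formula is also quoted in [PP2, Theorem 2.1], [H] and [B, Theorem 3.5].

The original proof has four stages.

1. Using the finiteness of the rank, it splits the spaces of abelian relations into generalized eigenspaces of the Lie derivative $L_X$.
2. It solves a system of linear differential equations to express abelian relations by exponential polynomials.
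3. For the eigenvalue $0$, it computes the kernel of $L_X$, builds a right inverse from the polynomial expressions, and counts dimensions in an exact sequence of quotients.
4. It treats the nonzero eigenvalues by a separate argument.

What is new here is a direct isomorphism that replaces these stages. Let

$$
\mathcal S(\mathcal W)=\Big\{(f_1,\dots,f_k) : f_i\in\mathcal O(\mathcal F_i),\ \sum f_i=0\Big\}
$$

be the space of *functional relations* of $\mathcal W$, constant ones included. We show that contraction with $X$,

$$
\mathcal A(\mathcal W\boxtimes\mathcal F_X)\longrightarrow\mathcal S(\mathcal W),\qquad
(\eta_1,\dots,\eta_k,\eta_{k+1})\longmapsto\big(\eta_1(X),\dots,\eta_k(X)\big), \tag{2}
$$

is an isomorphism. The proof uses no result of web geometry, not even the finiteness of the rank. Its only tools are the identity $L_X\,du=d(Xu)$ and the existence of local primitives of closed 1-forms.

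Two ingredients are classical. Step 1 below is a form of Lie's observation that a transverse symmetry gives an integrating factor (see [H, Theorem 1]). Step 3 is the standard comparison of functional and abelian relations (see, for example, [FP, §3.2]).

## 3. Proof of the theorem

**Step 1. The map $\eta\mapsto\eta(X)$ is a linear bijection $Z(\mathcal F_i)\to\mathcal O(\mathcal F_i)$.**

Take $\omega_i=du_i$ in (1). The hypothesis becomes $d(Xu_i)\wedge du_i=0$ and $(Xu_i)(0)\ne0$, so $Xu_i$ is a unit of the ring $\mathcal O(\mathcal F_i)$. Since $d(g\,du_i)=dg\wedge du_i$, the elements of $Z(\mathcal F_i)$ are the forms $g\,du_i$ with $g\in\mathcal O(\mathcal F_i)$. The map is $g\,du_i\mapsto g\cdot Xu_i$, and multiplication by a unit is bijective.

**Step 2. The map (2) is an isomorphism.**

Take any forms $\eta_i\in Z(\mathcal F_i)$, $1\le i\le k$. The only form that can complete them to an abelian relation of $\mathcal W\boxtimes\mathcal F_X$ is $\eta_{k+1}=-(\eta_1+\dots+\eta_k)$. This form is automatically closed, so it lies in $Z(\mathcal F_X)$ if and only if

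$$
\eta_1(X)+\dots+\eta_k(X)=0 .
$$

By Step 1, contraction maps the tuples $(\eta_1,\dots,\eta_k)$ satisfying this equation bijectively onto $\mathcal S(\mathcal W)$.

**Step 3. We have $\dim\mathcal S(\mathcal W)=\operatorname{rk}(\mathcal W)+(k-1)$.**

The map $d:\mathcal S(\mathcal W)\to\mathcal A(\mathcal W)$, $(f_i)\mapsto(df_i)$, is onto: given an abelian relation $(\eta_i)$, the primitives of the $\eta_i$ that vanish at $0$ are first integrals with sum zero. Its kernel consists of the $k$-tuples of constants with sum zero, and so has dimension $k-1$.

Steps 2 and 3 give the rank formula. The assertion on maximal rank follows because $\tfrac12k(k-1)=\tfrac12(k-1)(k-2)+(k-1)$. $\qquad\blacksquare$

The proof is complete. The remaining two sections record by-products.

## 4. The abelian relations of the enlarged web

By Step 1, a unique form in $Z(\mathcal F_i)$ takes the value $1$ on $X$. Choose $u_i$ to be its primitive vanishing at $0$, so that $Xu_i=1$. This is the *canonical first integral* of [MPP]. With this choice, the inverse of (2) is

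$$
(f_1,\dots,f_k)\longmapsto\Big(f_1\,du_1,\ \dots,\ f_k\,du_k,\ -\sum_{i=1}^k f_i\,du_i\Big). \tag{3}
$$

Thus every abelian relation of $\mathcal W\boxtimes\mathcal F_X$ is obtained, exactly once, by multiplying the terms of a functional relation of $\mathcal W$ by $du_1,\dots,du_k$.

Two special cases of (3) already occur in [MPP, §3.2]. Constant $f_i$ give the $(k-1)$-dimensional space called $\mathcal V$ there. Monomials $f_i=c_iu_i^{r+1}$ give the relations used to define the right inverse $\Phi$ of $L_X$. The simplification comes from applying the same rule to all functional relations, whatever their form.

**Example.** In coordinates $(t,x)$, take $X=\partial_t$ and

$$
u_1=t,\qquad u_2=t+x,\qquad u_3=t-x,\qquad u_4=t+2x+x^2 .
$$

Since $u_2^2+u_3^2-2u_1^2=2x^2=2(u_1-2u_2+u_4)$, the tuple

$$
(f_1,f_2,f_3,f_4)=(-2u_1^2-2u_1,\ \ u_2^2+4u_2,\ \ u_3^2,\ \ -2u_4)
$$

is a functional relation. Formula (3) turns it into an abelian relation of the 5-web $\mathcal W\boxtimes\mathcal F_X$, with last component $4(x+3x^2+x^3)\,dx$.

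**Remark.** The May 2006 arXiv text of [MPP] asserts, in proving its assertion (b), that the generalized kernel of $L_X$ on $\mathcal A(\mathcal W)$ is spanned by relations of the form $\sum c_iu_i^r\,du_i=0$. The example shows that this can fail. The relation $(df_i)$ is killed by $L_X^2$. If it were a combination of such monomial relations, its part with $r=1$ would itself be a relation, but that part sums to $4x\,dx\neq0$. The slip is easily repaired by defining $\Phi$ on whole polynomial relations, and the question does not arise in §3.

## 5. Other dimensions, and a global version

The proof used neither the dimension of the ambient space nor the mutual transversality of the $\mathcal F_i$. Only Step 3 used that we work with germs.

Let $M$ be a connected manifold of any dimension, either complex (with $\mathbb K=\mathbb C$) or real $C^\infty$ (with $\mathbb K=\mathbb R$). Let $\mathcal W=(\mathcal F_1,\dots,\mathcal F_k)$ be any regular codimension-one foliations of $M$. Let $X$ be a vector field that preserves each $\mathcal F_i$ and is everywhere transverse to it.

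Define $\mathcal A(\mathcal W)$ and $\mathcal A(\mathcal W\boxtimes\mathcal F_X)$ as before, using global closed 1-forms that vanish on the leaves. Here $\mathcal F_X$ is the foliation by the orbits of $X$, so its leaves are curves. Define $\mathcal S(\mathcal W)$ using global first integrals. These spaces may be infinite-dimensional.

**Proposition.** *The map (2) is an isomorphism, and there is an exact sequence*

$$
0\longrightarrow\mathbb K^{k-1}\longrightarrow\mathcal A(\mathcal W\boxtimes\mathcal F_X)\xrightarrow{\ L_X\ }\mathcal A(\mathcal W)\longrightarrow H^1(M,\mathbb K)^k .
$$

*Here $L_X$ is applied to the first $k$ components, and the last map takes the cohomology class of each component. In particular, the rank formula holds whenever $H^1(M,\mathbb K)=0$.*

*Proof.* Step 1 holds word for word for germs at each point of $M$. Local preimages are unique and therefore glue, so Step 1 also holds for global sections. Step 2 is unchanged, and hence (2) is an isomorphism.

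For a closed 1-form $\eta$, Cartan's formula gives $L_X\eta=d(\eta(X))$. So (2) identifies $L_X$ with $d:\mathcal S(\mathcal W)\to\mathcal A(\mathcal W)$. Since $M$ is connected, the kernel of $d$ consists of the tuples of constants with sum zero.

A relation in the image of $d$ has exact components. Conversely, if the components of a relation are exact, their primitives vanishing at a fixed base point form an element of $\mathcal S(\mathcal W)$ that maps to it. $\qquad\blacksquare$

## References

Section and theorem numbers refer to the arXiv versions.

[B] S. Bedrouni, *Pre-foliations of co-degree one on $\mathbb P^2_{\mathbb C}$ with a flat Legendre transform*, Geom. Dedicata 219 (2025), Paper No. 10; arXiv:2309.12837.

[FP] G. Fazoli and J. V. Pereira, *Abelian relations are Liouvillian*, arXiv:2609.21007 (2026).

[H] A. Hénaut, *Infinitesimal symmetries for implicit planar webs*, arXiv:1709.10103 (2017).

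[MPP] D. Marín, J. V. Pereira and L. Pirio, *On planar webs with infinitesimal automorphisms*, in *Inspired by S. S. Chern*, Nankai Tracts Math. 11, World Scientific, 2006; arXiv:math/0605066.

[PP1] J. V. Pereira and L. Pirio, *An invitation to web geometry*, IMPA Monographs 2, Springer, 2015; arXiv:1107.0595.

[PP2] J. V. Pereira and L. Pirio, *The classification of exceptional CDQL webs on compact complex surfaces*, arXiv:0806.3290 (2008).
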